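\documentclass[acmsmall,nonacm,acmthm,screen]{acmart}
\usepackage{amsmath,booktabs,algorithm,algpseudocode,tikz}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\idom}{\mathit{idom}}
\newcommand{\DF}{\mathit{DF}}
\newcommand{\last}{\mathit{last}}
\newcommand{\lp}{\mathit{loop}}
\newcommand{\best}{\mathit{best}}
\newcommand{\owner}{\mathit{owner}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\Low}{\mathit{Low}}
\setcopyright{none}

\begin{document}

\title{Fast Placement of $\phi$-Functions for Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a new algorithm for placing $\phi$-functions, the main step in
the construction of static single assignment (SSA) form. After a
linear-time preprocessing of an arbitrary control flow graph, it handles
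each variable in time linear in the size of the projection of the graph to
the assignments and $\phi$-functions of that variable. Hence, the minimal
SSA form of any program can be built in time linear in its size. Bilardi
and Pingali (2003) achieved time proportional to the number of assignments
and $\phi$-functions for structured programs and left general programs
open. Our algorithm reaches their bound on all graphs of bounded in-degree
and on all graphs excluding a fixed minor. We also prove, without any
complexity assumption, that no deterministic data structure of near-linear
size reaches it on all graphs.
\end{abstract}

\maketitle

\section{Introduction}

Static single assignment (SSA) form is the standard program representation
in optimizing compilers~\cite{Cytron91} and a basis of sparse data flow
analysis~\cite{Choi91}. Its construction is also the mirror image of the
computation of control dependence closures used in program
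slicing~\cite{Ferrante87,Danicic11}.

Informally, a variable needs a \emph{$\phi$-function} wherever two of its
definitions meet. Take the control flow graph in Figure~\ref{fig:example}
and a variable that gets its initial value in $r$ and is assigned in $b$.
The assigned value meets the older one in $d$, so $d$ needs a
$\phi$-function. This function is a new definition, and it meets the initial
value in $a$. We write $S$ for the nodes with assignments and $J(S)$ for the
nodes with $\phi$-functions. Here $S=\{b\}$ and $J(S)=\{a,d\}$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,semithick,
  n/.style={draw,circle,inner sep=1pt,minimum size=5.5mm}]
\node[n] (r) at (0,0) {$r$};
\node[n,fill=red!25] (a) at (1.1,0) {$a$};
\node[n,fill=blue!25] (b) at (2.2,.5) {$b$};
\node[n] (c) at (2.2,-.5) {$c$};
\node[n,fill=red!25] (d) at (3.3,0) {$d$};
\node[n] (e) at (4.4,0) {$e$};
\node[n] (f) at (5.5,0) {$f$};
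\foreach \x/\y in {r/a,a/b,a/c,b/d,c/d,d/e,e/f} \draw[->] (\x)--(\y);
\draw[->] (e) to[bend left=75] (a);
\node[n] (R) at (7.5,0) {$r$};
\node[n,fill=red!25] (A) at (8.6,0) {$a$};
\node[n,fill=blue!25] (B) at (9.7,.6) {$b$};
\node[n,fill=red!25] (D) at (10.8,0) {$d$};
\foreach \x/\y in {R/A,A/B,B/D,A/D} \draw[->] (\x)--(\y);
\draw[->] (D) to[bend left=50] (A);
\end{tikzpicture}
\caption{A control flow graph with an assignment (blue) and the resulting
$\phi$-functions (red), and its projection to these nodes and $r$.}
\label{fig:example}
\end{figure}

One set $J(S)$ can be computed in time linear in the size of the
graph~\cite{Sreedhar95}. However, a procedure has many variables and most of
them are assigned in a few places, so repeating this computation can take
quadratic time even when the total output is linear. Bilardi and
Pingali~\cite{Bilardi03} showed that a \emph{structured} program can be
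preprocessed in linear time so that each $J(S)$ is then found in time
$O(|S|+|J(S)|)$. They left the problem for general programs open, and we are
not aware of any later solution.

We solve this problem, and we bound the running time using a projection like
that of Chalupa, Kla\v{s}ka, Strej\v{c}ek,
and Tomovi\v{c}~\cite{Chalupa21}. To compute strong control dependencies,
they project the graph to the nodes that matter for one query, determine the
shape of the projection, and read the answer from it. They also replace a
workbag algorithm, which propagates the same facts repeatedly, by a marking
search that uses each edge once. We project the graph to $S\cup J(S)$ and
the start node, as on the right of Figure~\ref{fig:example}. This projection
turns out to be a minor of the graph, and we design a marking search that
spends constant time per edge of the projection. The new difficulty is that
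the search has no time to look at the rest of the graph, or even to sort~$S$.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:alg} recalls
the classical algorithm, studies the projection, and presents the new
algorithm. Section~\ref{sec:cons} applies it to classes of programs and to
control closures. Section~\ref{sec:lower} proves the lower bounds and
Section~\ref{sec:conclusion} concludes.

\subsection{Contributions}

Let $G=(V,E,r)$ be a control flow graph and $p(S)$ be the number of edges of
the projection.
\begin{enumerate}
\item We give a deterministic algorithm that preprocesses any $G$, reducible
  or not, in time $O(|E|)$ and then computes each $J(S)$ in time $O(p(S))$.
  The sets $S$ do not have to be known in advance (Theorem~\ref{thm:main}).
\item We show that $p(S)=O(|S|+|J(S)|)$ if $G$ has bounded in-degree or
  excludes a fixed minor. This covers all goto-free C programs. For all
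  programs, we obtain a construction of the minimal SSA form in time linear
  in the size of the result (Section~\ref{sec:cons}).
\item We prove that the bound $O(|S|+|J(S)|)$ is impossible for general
  programs. Every deterministic data structure of near-linear size is slower
  by a factor $\Omega(\log|E|/\log\log|E|)$ on some query, even on acyclic
  graphs (Theorem~\ref{thm:lower}).
\end{enumerate}

\subsection{Related Work}

Cytron et al.~\cite{Cytron91} showed that $J(S)$ is the iterated dominance
frontier of $S$. Their algorithm stores all dominance frontiers, which may
take quadratic space. Cytron and Ferrante~\cite{Cytron95} avoided this in
almost linear time per variable, and Sreedhar and Gao~\cite{Sreedhar95} in
linear time per variable.

Pingali and Bilardi~\cite{Pingali97} viewed frontiers as vertical paths in a
tree and listed the paths through \emph{one} node in optimal time. Their
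later paper~\cite{Bilardi03} contains the result for structured programs and
the open problem. Ramalingam~\cite{Ramalingam02} used loop nesting forests to
remove cycles from the problem, and we use them for a similar purpose. The
algorithms of Das and Ramakrishna~\cite{Das05} and Braun et
al.~\cite{Braun13} are efficient in practice, but their worst-case time is
not linear in the size of the input and output.

Projection graphs, as used in~\cite{Chalupa21}, come from Danicic et
al.~\cite{Danicic11}. The particular projection we study is essentially the
sparse evaluation graph of Choi et al.~\cite{Choi91}.

We borrow several data structure techniques. Removing duplicates by common
ancestors of consecutive nodes is due to Hui~\cite{Hui92}, and reporting by
repeated range minima follows Muthukrishnan~\cite{Muthu02}. We also use a
decomposition of trees by subtree size~\cite{Harel84} and interval
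trees~\cite{Edelsbrunner83}. Our lower bound combines the counting argument
for lopsided set disjointness by Miltersen et al.~\cite{Miltersen98} with the
simultaneous treatment of many queries used by
P\u{a}tra\c{s}cu~\cite{Patrascu11}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Control flow graph]
A \emph{control flow graph (CFG)} $G=(V,E,r)$ is a finite directed graph with
a start node $r$ that has no predecessor and from which all nodes are
reachable. Degrees are not restricted.
\end{definition}

A node $x$ \emph{dominates} $y$, written $x\preceq y$, if every path from $r$
to $y$ contains $x$. We write $x\prec y$ if also $x\neq y$. Dominance is the
ancestor relation of the \emph{dominator tree}. The parent of $y\ne r$ in
this tree is $\idom(y)$, the depth of $y$ is $d(y)$, and $T_x$ is the set of
nodes dominated by $x$. The words \emph{high} and \emph{low} refer to this
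tree, with $r$ at the top. We use three standard facts.
\begin{itemize}
\item If $(u,b)\in E$, then $\idom(b)\preceq u$.
\item If $x\preceq u$, then some path from $x$ to $u$ stays in $T_x$.
\item If $c\prec b$ and a path to $b$ avoids $c$, then $c\prec v$ for every
  node $v$ of the path.
\end{itemize}

\begin{definition}[Dominance frontier and $\phi$-placement]
The \emph{dominance frontier} $\DF(x)$ consists of the nodes $b$ such that
$x\not\prec b$ and $x\preceq u$ for some predecessor $u$ of $b$.
Equivalently,
\[
 b\in\DF(x)\iff \idom(b)\prec x\preceq u\ \text{ for some }(u,b)\in E .
\]
A \emph{chain} is a sequence $x_0\ldots x_k$ with $k\ge1$ and
$x_{i+1}\in\DF(x_i)$ for all $i<k$. The set $J(S)$ consists of the last nodes
of the chains that start in $S$. We write $J(x)$ for $J(\{x\})$.
\end{definition}

The minimal SSA form has a $\phi$-function for a variable assigned in $S$
exactly at the nodes of $J(S)$~\cite{Cytron91}. The function has one argument
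for each incoming edge. As $\DF(r)=\emptyset$, we assume that $S$ is nonempty
and $r\notin S$.

Our model is a RAM with words of $\Theta(\log|V|)$ bits. We use the following
published results.
\begin{itemize}
\item The dominator tree can be computed in time $O(|E|)$~\cite{Buchsbaum08}.
\item After linear preprocessing, the nearest common ancestor ($\mathit{nca}$)
  of two tree nodes and the leftmost minimum of a range of an array can be
  found in constant time~\cite{Harel84,Bender00}.
\item Fix a depth-first search (DFS) of $G$ from $r$. Let $\lp(v)$ be the set
  of DFS descendants of $v$ (including $v$) that can reach $v$ through DFS
  descendants of $v$. This set is strongly connected. There is a forest on
  $V$, the \emph{loop nesting forest}, in which the descendants of each $v$
  are exactly $\lp(v)$. It can be computed in time
  $O(|E|)$~\cite{Tarjan76,Buchsbaum08}.
\end{itemize}
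A batch of requests for the dominator of a given node at a given depth is
answered in linear time by one traversal of the tree that keeps the current
branch in an array. The lowest and the highest set bit of a word are found in
constant time by table lookups. Hence, a queue with priorities in a range of
size $O(\log|V|)$ supports insertion and extraction of a minimum in constant
time: it keeps one list per priority and a bit vector of the nonempty lists.

\section{Placement of $\phi$-functions}\label{sec:alg}

\subsection{Algorithm of Cytron et al.}

The classical algorithm~\cite{Cytron91} puts $S$ into a workbag. It
repeatedly removes a node $x$ and inserts the nodes of $\DF(x)$ that it has
not seen yet. Even with the frontiers given for free, it may find the same
node many times. Consider $k$ nested loops formed by the path
$r\,x_1\ldots x_k\,y_k\ldots y_1$ and the edges $(y_i,x_i)$. Here
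$\DF(x_i)=\{x_1,\ldots,x_i\}$. For $S=\{x_k\}$, the algorithm makes
$\Theta(k^2)$ steps to find $k$ nodes. The projection has only $2k$ edges.

\subsection{New algorithm: crucial observations}

We first describe the projection and relate its edges to the frontiers. Then
we prepare the notions that determine the order of the search.

\begin{definition}[Projection graph]
Let $X=S\cup J(S)\cup\{r\}$. The \emph{projection graph} $A_S$ has the nodes
$X$. It has an edge $(x,y)$ if $G$ contains a path from $x$ to $y$ with at
least one edge and with no inner node in $X$. The number of edges of $A_S$ is
$p(S)$.
\end{definition}

Each node of $A_S$ except $r$ has an incoming edge, so $|S\cup J(S)|\le p(S)$.
For $u\in V$, let $\last(u)$ be the lowest node of $X$ that dominates $u$.

\begin{lemma}\label{lem:proj}
The edges of $A_S$ are exactly the pairs $(\last(u),b)$ with $(u,b)\in E$ and
$b\in X$. Every node of $S\smallsetminus J(S)$ has exactly one predecessor in
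$A_S$. If we ignore directions and self-loops, then $A_S$ is a minor of $G$.
\end{lemma}
\begin{proof}
Let $(u,v)\in E$ and $v\notin J(S)$. No $x\in X$ satisfies
$\idom(v)\prec x\preceq u$, as this would give $v\in\DF(x)\subseteq J(S)$.
Thus $\last(u)=\last(\idom(v))$. If even $v\notin X$, then
$\last(v)=\last(u)$.

Consequently, on any path that starts in $X$ and ends in $u$, the last node
from $X$ is $\last(u)$. As every $u$ is reachable from $r$, this proves the
description of the edges. The equality $\last(u)=\last(\idom(v))$ then proves
the second claim. It also follows that every $u$ is reachable from $\last(u)$
through nodes with the same value of $\last$. Hence, the sets $\last^{-1}(x)$
are connected and partition $V$. Every edge of $A_S$ is present in the graph
obtained by contracting these sets.
\end{proof}

The nodes whose frontier contains $b$ form a union of vertical paths in the
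dominator tree. We cut these paths so that they do not overlap.

\begin{definition}[Segment]
Let $u_1,\ldots,u_k$ be the predecessors of $b\neq r$, listed in a fixed
preorder of the dominator tree. Let $c_1=\idom(b)$ and
$c_i=\mathit{nca}(u_{i-1},u_i)$ for $i>1$. Each nonempty set
$\{x\mid c_i\prec x\preceq u_i\}$ is a \emph{segment} with \emph{label} $b$.
\end{definition}

There are at most $|E|$ segments.

\begin{lemma}\label{lem:seg}
We have $b\in\DF(x)$ if and only if $x$ lies in a segment with label $b$.
Moreover, at most $p(S)$ segments intersect $S\cup J(S)$.
\end{lemma}
\begin{proof}
All $c_i$ are dominated by $\idom(b)$, so every node $x$ of a segment with
label $b$ satisfies $\idom(b)\prec x$. Fix any $x$ with $\idom(b)\prec x$.
The predecessors of $b$ dominated by $x$ are consecutive in the list, and
$c_i\prec x\preceq u_i$ holds exactly if $u_i$ is the first of them. This
proves the first claim and shows that segments with the same label are
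disjoint.

Suppose that the segment given by $u_i$ and $b$ intersects $S\cup J(S)$. Then
it contains $\last(u_i)$, and $b\in J(S)$. By Lemma~\ref{lem:proj}, the pair
$(\last(u_i),b)$ is an edge of $A_S$. Different segments give different
edges, as they have different labels or are disjoint.
\end{proof}

So it is enough to visit each segment that intersects $S\cup J(S)$ a constant
number of times. To schedule the visits, we need to know where chains can
lead. The second part of the next lemma is known~\cite{Bilardi03}.

\begin{lemma}\label{lem:chain}
Every chain $x_0\ldots x_k$ satisfies $\idom(x_k)\prec x_i$ for all $i\le k$.
Further, $b\in J(x)$ if and only if some path from $x$ to $b$ with at least
one edge avoids $\idom(b)$.
\end{lemma}
\begin{proof}
From $\idom(x_{i+1})\prec x_i$ we get $\idom(x_{i+1})\preceq\idom(x_i)$, and
the first claim follows.

(``$\Longrightarrow$'') Take a chain from $x$ to $b$. Each $x_{i+1}$ has a
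predecessor that is reachable from $x_i$ inside $T_{x_i}$. By the first
claim, the concatenation of these paths avoids $\idom(b)$.

(``$\Longleftarrow$'') All nodes of the path are strictly dominated by
$\idom(b)$, so none of them strictly dominates $b$. Let $x_0=x$. Until the
end of the path is reached, let $x_{i+1}$ be the first node after $x_i$ on
the path that is not strictly dominated by $x_i$. Then $x_{i+1}\in\DF(x_i)$,
so we obtain a chain from $x$ to $b$.
\end{proof}

A chain can return to a dominator of its first node. We will mark such
dominators in advance.

\begin{definition}[Header]
The \emph{header} $h(x)$ is the lowest node $y\prec x$ with $y\in J(x)$. It is
undefined if there is no such node.
\end{definition}

\begin{lemma}\label{lem:header}
The strict dominators of $x$ that lie in $J(x)$ are exactly
$h(x),h(h(x)),\ldots$ All headers can be computed in time $O(|E|)$.
\end{lemma}
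\begin{proof}
The listed nodes lie in $J(x)$ because chains can be concatenated. Let
$b\in J(x)$ and $b\prec h(x)$. We can go from $h(x)$ to $x$ inside $T_{h(x)}$
and then to $b$, avoiding $\idom(b)$ all the time. By Lemma~\ref{lem:chain},
$b\in J(h(x))$. The first claim follows by induction on depth.

For the second claim, note that $\lp(r)=\{r\}$. For $v\neq r$, the node
$\idom(v)$ is a proper DFS ancestor of $v$, so $\lp(v)$ avoids it. Therefore
$\idom(v)$ strictly dominates all nodes of $\lp(v)$. We show that any
$y\prec x$ satisfies
\begin{equation}\label{eq:loop}
 y\in J(x)\iff x\in\lp(v)\text{ for some }v\text{ with }d(v)=d(y).
\end{equation}

(``$\Longleftarrow$'') As $\idom(v)\prec x$, we have $\idom(y)=\idom(v)$.
Either $y=v$, or $y$ does not dominate $v$ and thus lies on every path from
$v$ to $x$. In both cases $y\in\lp(v)$. So $x$ reaches $y$ inside $\lp(v)$,
and Lemma~\ref{lem:chain} applies.

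(``$\Longrightarrow$'') By Lemma~\ref{lem:chain}, $x$ and $y$ lie in one
strongly connected component $K$ of $G$ without $\idom(y)$. Let $v$ be the
node of $K$ that the DFS visits first. All nodes of $K$ become DFS
descendants of $v$, so $K\subseteq\lp(v)$. Since $\idom(y)\prec v$, the node
$v$ has a dominator $y'$ with $\idom(y')=\idom(y)$. Either $y'=y$, or $y'$
lies on every path from $y$ to $v$. Hence $y'\in K$. The DFS visits a
dominator of $v$ no later than $v$, so $y'=v$ and $d(v)=d(y)$.

Depths $d$ do not increase as we go up the loop nesting forest. By
\eqref{eq:loop}, the depth of $h(x)$ is the first value smaller than $d(x)$
that we meet on the way up from $x$. If $q$ is the parent of $x$ in the
forest, this value is $d(q)$ when $d(q)<d(x)$, and otherwise it is the value
computed for $q$. One pass over the forest gives these depths, and one
traversal of the dominator tree gives the headers.
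\end{proof}

Finally, we split the dominator tree and the segments. The \emph{rank} of $x$
is $\rho(x)=\lfloor\log_2|T_x|\rfloor$. Ranks do not increase downwards, and
a node has at most one child of its own rank.

\begin{definition}[Spine and pieces]
A \emph{spine} is a maximal vertical path of nodes of equal rank. The
\emph{upper piece} of a segment is its intersection with the spine of its
highest node. The rest of the segment, if nonempty, is its \emph{lower
piece}. Both pieces inherit the label.
\end{definition}

The spines partition $V$. If $t$ is the top of a spine $H$, then all nodes of
$T_t\smallsetminus H$ have a smaller rank than the rank $\rho(H)$ of the
nodes of $H$. An upper piece is an interval of one spine. A lower piece that
contains $x$ also contains all nodes above $x$ on the spine of $x$. Thus, for
lower pieces, only the highest marked node of each spine matters.

All pieces can be computed in time $O(|E|)$. We sort the predecessors by
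radix sort and find the nodes $c_i$. The highest node of a segment is the
dominator of $u_i$ at depth $d(c_i)+1$. The upper piece ends in the nearest
common ancestor of $u_i$ and the bottom of the spine of that node.

\subsection{New algorithm: pseudocode and complexity}

We describe one procedure for upper pieces, one for lower pieces, and then
the search that calls them.

\subsubsection{Upper pieces}

Given an unsorted set $Y$ of nodes of a spine $H$, the procedure
$\proc{upper}(H,Y)$ reports the upper pieces that intersect $Y$.

Number the nodes of $H$ by $1,2,\ldots$ from the top. Let $\nu(c)$ be the
largest $k$ such that $2^k$ divides $c$. Every upper piece $[i,j]$ has a
unique position $c$ with the largest $\nu(c)$, called its \emph{pivot}. The
pivot is obtained from $j$ by clearing all bits below the highest bit in
which $i-1$ and $j$ differ. We split the piece into the \emph{left half}
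$[i,c]$ and the \emph{right half} $[c,j]$. The left half lies in the
\emph{cell} $(c-2^{\nu(c)},c]$ of its pivot. Cells with equal $\nu$ are
disjoint. If two cells with different $\nu$ intersect, then the shorter one
is contained in the longer one.

For each $c$, we store the left halves with pivot $c$ in the order of
increasing $i$. For each position $y$, we store a word $\mathit{mask}(y)$
whose $k$-th bit says whether $y$ lies in a left half with a pivot $c$
satisfying $\nu(c)=k$. That pivot is then $2^k\lceil y/2^k\rceil$. The left
halves of one pivot cover an interval, so one sweep that flips a bit at both
ends of each such interval computes all masks. The whole preparation is
linear.

Algorithm~\ref{alg:upper} reports the left halves. The procedure
$\proc{upper}$ runs it and then its mirror image for the right halves, which
uses the cells $[c,c+2^{\nu(c)})$, rounds down, and takes minima.

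\begin{algorithm}[t]
\begin{algorithmic}[1]
\Procedure{send}{$y,k$} \Comment{Auxiliary procedure}
  \If{$\mathit{mask}(y)$ has a set bit at a position $\ge k$}
    \State $k'\gets$ the least such position;\quad
           $c\gets2^{k'}\lceil y/2^{k'}\rceil$
    \If{$c\notin P$}
      \State insert $c$ into $P$ with priority $k'$;\quad $\best[c]\gets y$
    \EndIf
    \State $\best[c]\gets\max(\best[c],y)$
  \EndIf
\EndProcedure
\Procedure{leftHalves}{$Y$} \Comment{The queue $P$ is initially empty}
  \State \textbf{for} $y\in Y$ \textbf{do} $\proc{send}(y,0)$
  \While{$P\ne\emptyset$}
    \State remove a pivot $c$ with the least priority from $P$
    \State report the left halves $[i,c]$ with $i\le\best[c]$
    \State $\proc{send}(\best[c],\nu(c)+1)$
  \EndWhile
\EndProcedure
\end{algorithmic}
\caption{Reporting the left halves on one spine that intersect $Y$}
\label{alg:upper}
\end{algorithm}

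\begin{lemma}\label{lem:upper}
The call $\proc{upper}(H,Y)$ reports exactly the upper pieces that intersect
$Y$. If there are $q$ of them, it takes time $O(1+|Y|+q)$.
\end{lemma}
\begin{proof}
By symmetry, we consider only left halves. Every reported half contains
$\best[c]\in Y$. Pivots are removed in the order of nondecreasing $\nu$,
because a removed pivot sends only to larger priorities. So each pivot is
removed at most once, after everything has been sent to it.

Let a half with pivot $c$ intersect $Y$, and let $y$ be the largest element
of $Y$ in the cell of $c$. Then $y$ lies in all left halves of $c$ that
intersect $Y$, and bit $\nu(c)$ of $\mathit{mask}(y)$ is set. The position
$y$ is sent along its set bits until it meets a larger position $y'$ at some
pivot $c'$. If $\nu(c')<\nu(c)$, then the cell of $c'$ is contained in the
cell of $c$, and $y'$ contradicts the choice of $y$. Hence $\best[c]=y$ when
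$c$ is removed, and the required halves are reported.

Every removed pivot reports a nonempty prefix of its list and calls
$\proc{send}$ once. This gives the time bound.
\end{proof}

\subsubsection{Lower pieces}

We store the lower pieces in an array sorted by the preorder numbers of their
lowest nodes. The \emph{key} of a piece is the depth of its highest node. The
pieces whose lowest node is in $T_x$ form a range $R(x)$ of the array, and we
precompute these ranges in linear time. A piece contains $x$ exactly if it is
in $R(x)$ and its key is at most $d(x)$. By $\mathit{argmin}(I)$ we denote
the leftmost position with the least key in a range $I$.

The procedure $\proc{lower}(x)$ in Algorithm~\ref{alg:lower} skips the ranges
handled by earlier calls. Each call leaves its argument at the minimum of its
range, which is the first place where a later call can enter that range. A
sequence of calls is \emph{bottom-up} if no argument is dominated by an
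earlier argument.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Procedure{search}{$I,x$} \Comment{Auxiliary procedure}
  \State \textbf{if} $I=\emptyset$ \textbf{then return}
  \State $q\gets\mathit{argmin}(I)$
  \State \textbf{if} $\mathit{key}(q)>d(x)$ \textbf{then return}
  \If{$\owner[q]$ is defined}
    \State $D\gets R(\owner[q])$
  \Else
    \State report the piece $q$;\quad $D\gets\{q\}$
  \EndIf
  \State $\proc{search}(\text{the part of $I$ to the left of $D$},x)$
  \State $\proc{search}(\text{the part of $I$ to the right of $D$},x)$
\EndProcedure
\Procedure{lower}{$x$} \Comment{All owners are undefined at the start of a query}
  \State $\proc{search}(R(x),x)$
  \State \textbf{if} $R(x)\neq\emptyset$ \textbf{then}
         $\owner[\mathit{argmin}(R(x))]\gets x$
\EndProcedure
\end{algorithmic}
\caption{Reporting the new lower pieces that contain $x$}
\label{alg:lower}
\end{algorithm}

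\begin{lemma}\label{lem:lower}
In a bottom-up sequence of calls, $\proc{lower}(x)$ reports exactly the lower
pieces that contain $x$ and have not been reported before. The total time is
linear in the number of calls and reported pieces.
\end{lemma}
\begin{proof}
We use induction on the calls. Among the earlier arguments in $T_x$, take
those that are not strictly dominated by another earlier argument. We call
their nonempty ranges \emph{blocks}. Blocks are pairwise disjoint. No earlier
argument dominates $x$, so the range of each earlier argument lies in a block
or is disjoint from $R(x)$. In particular, a piece of $R(x)$ outside the
blocks has no owner and has not been reported.

We claim that every range $I$ passed to $\proc{search}$ contains each block
that it intersects. This is true for $R(x)$. Assume it for $I$ and let
$q=\mathit{argmin}(I)$. If $q$ is outside the blocks, then splitting $I$ at
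$q$ cuts no block. If $q$ is in a block $R(y)$, then $R(y)\subseteq I$
implies $q=\mathit{argmin}(R(y))$. So $\proc{lower}(y)$ has set $\owner[q]$.
Any other call that set it had an argument strictly dominated by $y$ and thus
came earlier. Hence $\owner[q]=y$ and exactly this block is skipped.

It follows that the call reports exactly the pieces that contain $x$ and lie
outside the blocks. A piece that contains $x$ and lies in a block $R(y)$ also
contains $y$, so it has been reported before.

Each call of $\proc{search}$ that makes recursive calls reports a piece or
skips a block. An argument $y$ gives a block in at most one call
$\proc{lower}(x)$, because afterwards it is strictly dominated by the earlier
argument $x$. This gives the time bound.
\end{proof}

\subsubsection{The search}

Algorithm~\ref{alg:main} marks the nodes of $S\cup J(S)$. Each spine $H$ has
two \emph{tasks}: $\Up(H)$ with priority $2\rho(H)$ and $\Low(H)$ with
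priority $2\rho(H)+1$. The queue $Q$ holds at most one copy of each task. The
list $\mathit{new}(H)$ holds the marked nodes of $H$ that have not been
passed to $\proc{upper}$. We also maintain the highest marked node of each
spine. At the start of a query, nothing is marked and all lists and queues
are empty.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Require a preprocessed CFG and a set $S$
\Ensure the set $J(S)$ stored in $\mathit{result}$
\Procedure{mark}{$x$} \Comment{Mark $x$ and its iterated headers}
  \While{$x$ is defined and not marked}
    \State mark $x$ and let $H$ be its spine
    \State add $x$ to $\mathit{new}(H)$ and insert $\Up(H)$ and $\Low(H)$ into $Q$
    \State $x\gets h(x)$
  \EndWhile
\EndProcedure
\State $\mathit{result}\gets\emptyset$ \Comment{Start of the query}
\State \textbf{for} $x\in S$ \textbf{do} $\proc{mark}(x)$
\While{$Q\neq\emptyset$}
  \State remove a task with the least priority from $Q$
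  \If{the task is $\Up(H)$}
    \State $\mathit{pieces}\gets\proc{upper}(H,\mathit{new}(H))$;\quad
           $\mathit{new}(H)\gets\emptyset$
  \Else \Comment{The task is $\Low(H)$}
    \State $\mathit{pieces}\gets\proc{lower}(\text{the highest marked node of }H)$
  \EndIf
  \For{each piece in $\mathit{pieces}$, with label $b$}
    \State add $b$ to $\mathit{result}$;\quad $\proc{mark}(b)$
  \EndFor
\EndWhile
\end{algorithmic}
\caption{The new algorithm for $\phi$-placement}
\label{alg:main}
\end{algorithm}

Only pieces containing a marked node are reported. By Lemmas~\ref{lem:seg}
and~\ref{lem:header}, all marked nodes are therefore in $S\cup J(S)$. As long
as the calls of $\proc{lower}$ are bottom-up, Lemmas~\ref{lem:upper}
and~\ref{lem:lower} give the following invariant between tasks, for every
marked node $x$ with spine $H$.
\begin{quote}
$(*)$ If $\Up(H)\notin Q$, then all upper pieces containing $x$ have been
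reported. If $\Low(H)\notin Q$, then all lower pieces containing $x$ have
been reported. The labels of all reported pieces are marked, and so are
$h(x),h(h(x)),\ldots$
\end{quote}

\begin{lemma}\label{lem:order}
Consider the moment when a task of a spine $H$ with top $t$ is selected, and
assume that the calls of $\proc{lower}$ made so far are bottom-up.
\begin{enumerate}
\item All nodes of $S\cup J(S)$ in $H\smallsetminus\{t\}$ are marked.
\item If the task is $\Low(H)$, then all nodes of $S\cup J(S)$ in
  $T_t\smallsetminus\{t\}$ are marked.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $z$ is an unmarked node violating one of the claims. Then
$z\notin S$, so there is a chain $z_0\ldots z_k$ with $z_0\in S$ and $z_k=z$.
Let $z_i$ be its last marked node. By Lemma~\ref{lem:chain}, we have
$t\preceq\idom(z)\prec z_j$ for all $j$.

If $z_i\notin H$, then its rank is smaller than $\rho(H)$. By the choice of
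the task, neither task of the spine of $z_i$ is in $Q$. Then $(*)$ and
Lemma~\ref{lem:seg} say that $z_{i+1}$ is marked, a contradiction. Hence
$z_i\in H$.

In case (1), both $z$ and $z_i$ lie on $H$ and $\idom(z)\prec z_i$. As
$z\ne z_i$, we get $z\prec z_i$. Since $z\in J(z_i)$,
Lemma~\ref{lem:header} says that $z$ is an iterated header of $z_i$. So $z$
is marked, a contradiction.

In case (2), take the segment with label $z_{i+1}$ that contains $z_i$. Its
nodes are strictly dominated by $\idom(z_{i+1})$, and
$t\preceq\idom(z_{i+1})$. So its highest node lies between $t$ and $z_i$, and
$z_i$ is in its upper piece. As $\Low(H)$ is selected, $\Up(H)$ is not in
$Q$. By $(*)$, the node $z_{i+1}$ is marked, a contradiction.
\end{proof}

\begin{lemma}\label{lem:twice}
The calls of $\proc{lower}$ are bottom-up, and each task is executed at most
twice.
\end{lemma}
\begin{proof}
We use induction on the calls. Let $\proc{lower}(x)$ be the next call, and
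let $\proc{lower}(y)$ be an earlier one, made for a spine $H$ with top $t$.
Suppose that $y\preceq x$, so the spine of $x$ is contained in $T_t$. When
$\proc{lower}(y)$ started, $Q$ held no task of a spine contained in $T_t$.
Such a task can be inserted later only by marking a node of $T_t$. By
Lemma~\ref{lem:order}(2), this node must be $t$. Thus $t$ was unmarked when
$y$ was chosen, which gives $t\prec y$, and the later call has $x=t$. This
contradicts $y\preceq x$.

By Lemma~\ref{lem:order}(1), at most one node of a spine is marked after the
first of its tasks is selected. So each task is executed at most twice.
\end{proof}

\begin{theorem}\label{thm:main}
Every CFG can be preprocessed in time and space $O(|E|)$ so that $J(S)$ is
then computed for any given $S$ in time $O(p(S))$.
\end{theorem}
\begin{proof}
We have seen that all steps of the preprocessing are linear. When
Algorithm~\ref{alg:main} stops, $(*)$ says that the reported pieces are
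exactly those containing a marked node. By Lemma~\ref{lem:seg},
$\mathit{result}$ is the union of the frontiers of the marked nodes, and all
its nodes are marked. Hence, the marked set is $S\cup J(S)$ and
$\mathit{result}=J(S)$.

At most $p(S)$ nodes are marked. Each of them inserts at most two tasks and
is passed to $\proc{upper}$ once. By Lemma~\ref{lem:seg}, at most $p(S)$
upper pieces and at most $p(S)$ lower pieces contain a marked node. By
Lemma~\ref{lem:twice}, an upper piece takes part in at most two calls of
$\proc{upper}$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} now bound the time
of all calls by $O(p(S))$. Both queues have $O(\log|V|)$ priorities, so their
operations take constant time. Membership in the queues and in
$\mathit{result}$ is kept by flags. Finally, we record all modified memory
cells and restore them for the next query within the same time bound.
\end{proof}

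\section{Consequences for SSA form and control closures}\label{sec:cons}

The shape of the projection graph now gives the bound asked for by Bilardi
and Pingali on wide classes of programs. The algorithm does not need to know
the class.

\begin{corollary}\label{cor:classes}
After $O(|E|)$ preprocessing, $J(S)$ is computed in time $O(|S|+|J(S)|)$ on
every class of CFGs of bounded in-degree, and on every class of CFGs whose
underlying undirected graphs exclude a fixed minor.
\end{corollary}
\begin{proof}
Let $k=|S\cup J(S)|$. If all in-degrees are at most $\Delta$, then
Lemma~\ref{lem:proj} gives $p(S)\le\Delta k$. For every fixed graph, there is
a constant $\kappa$ such that all simple graphs with $n$ nodes excluding it
as a minor have at most $\kappa n$ edges~\cite{Mader67}. By
Lemma~\ref{lem:proj}, this applies to $A_S$. Counting both directions and
self-loops, we get $p(S)\le(2\kappa+1)(k+1)$.
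\end{proof}

The second class includes planar graphs and graphs of bounded treewidth. In
particular, it includes goto-free C programs with \texttt{break},
\texttt{continue}, \texttt{return}, and short-circuit
conditions~\cite{Thorup98,Krause20}. If the arguments of $\phi$-functions are
counted as a part of the output, no restriction is needed.

\begin{corollary}
The minimal SSA form of an arbitrary program can be constructed in time
linear in the size of the program and of the resulting SSA form.
\end{corollary}
\begin{proof}
One pass over the program collects the set $S$ of each variable. By
Lemma~\ref{lem:proj}, $p(S)$ is at most $|S|$ plus the number of edges of $G$
entering $J(S)$. The latter is the number of arguments of the
$\phi$-functions of the variable. So Theorem~\ref{thm:main} places all
$\phi$-functions in the required time. The remaining step, renaming, is one
traversal of the dominator tree that is linear in the size of the resulting
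program~\cite{Cytron91}.
\end{proof}

The same algorithm serves program slicing. Suppose that every node has at
most two successors and can reach a unique exit node with no successor. The
nodes on which $x$ is control dependent in the classical
sense~\cite{Ferrante87} form the frontier of $x$ in the reversed
graph~\cite{Cytron91}. The reversed graph has in-degree at most two. By
Corollary~\ref{cor:classes}, after linear preprocessing, the closure of any
set under control dependence is computed in time linear in the size of the
closure.

\section{Lower bounds for general programs}\label{sec:lower}

It remains to decide whether the bound of Corollary~\ref{cor:classes} can
hold for all graphs. We use graphs with a start node $r$, \emph{row nodes}
$a_i$, and \emph{column nodes} $b_j$. The node $r$ has an edge to every other
node, and all remaining edges lead from rows to columns. These graphs are
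acyclic and $r$ is the parent of all other nodes in the dominator tree. For a
set $S$ of rows, $J(S)$ is thus the set of successors of $S$.

Large out-degrees are not essential here. Replacing the outgoing edges of
each node by a binary tree at most doubles the number of edges and does not
change these sets $J(S)$.

We work in the \emph{cell-probe model}. A graph is represented by a table of
cells, a query learns about the edges only by reading cells, and only these
reads (\emph{probes}) are counted. The preprocessing time is unlimited.
Logarithms are binary.

\begin{theorem}\label{thm:lower}
For every integer $\gamma\ge1$, there is $\varepsilon>0$ such that the
following holds for infinitely many $m$. Every deterministic data structure
that represents acyclic CFGs with $m$ edges by at most $m\log^\gamma m$ cells
of at most $\log^\gamma m$ bits needs more than
\[
 \varepsilon\cdot(|S|+|J(S)|)\cdot\frac{\log m}{\log\log m}
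\]
probes to compute $J(S)$ for some graph and some nonempty $S$.
\end{theorem}
\begin{proof}
Let $t$ be a large multiple of $8$ and set
\[
 B=t^{6\gamma},\qquad k=tB,\qquad n=kB^t,\qquad N=nt .
\]
We write $[x]$ for $\{1,\ldots,x\}$. The graphs have rows $a_i$ for $i\in[n]$
and $k$ columns $b_{j,x}$ for $j\in[t]$ and $x\in[B]$. An \emph{instance} $M$
chooses a set $M_{ij}\subseteq[B]$ of size $B/2$ for each of the $N$ pairs
$(i,j)$. It has an edge from $a_i$ to $b_{j,x}$ whenever $x\in M_{ij}$.

All instances have $m=n+k+nk/2\le NB$ edges. We have
$\log m=\Theta(t\log t)$, so $t=\Theta(\log m/\log\log m)$ and
$\log m\le t^2$ for large $t$. We may thus assume that the table has exactly
$s=NB^2$ cells of $w=t^{2\gamma}$ bits. For the sake of contradiction, assume
that every query makes at most $(|S|+|J(S)|)\,t/32$ probes.

A function $f\colon[n]\times[t]\to[B]$ \emph{avoids} $M$ if
$f(i,j)\notin M_{ij}$ for all $i,j$. This can be tested by a few queries that
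depend only on $f$. Group the rows $a_i$ by the vector
$(f(i,1),\ldots,f(i,t))$ and cut each group into as few sets of size at most
$k$ as possible. This gives at most $n/k+B^t=2n/k$ sets. The function $f$
avoids $M$ if and only if, for each such set $S$ with vector
$(y_1,\ldots,y_t)$, the set $J(S)$ contains no column $b_{j,y_j}$. Each query
has $|S|+|J(S)|\le2k$. So the whole test makes at most
$(2n/k)\cdot2k\cdot t/32=N/8$ probes.

The number of sets of $N/8$ cells is
\[
 \binom{s}{N/8}\le(8eB^2)^{N/8}\le B^{N/2}.
\]
Each instance $M$ is avoided by $(B/2)^N$ functions. Hence, some set $C$ of
$N/8$ cells contains all probes of the tests of at least $(\sqrt B/2)^N$ of
these functions. Fix one such $C$ for each $M$. We call $C$ together with the
contents of its cells the \emph{sample} of $M$. There are at most
$B^{N/2}\,2^{wN/8}$ samples.

Fix the sample of some instance. Let $F$ be the set of all functions whose
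test reads only cells of the sample and succeeds. The set $F$ is determined
by the sample, it has at least $(\sqrt B/2)^N$ elements, and its members
avoid every instance with this sample. Let $U_{ij}=\{f(i,j)\mid f\in F\}$. As
$\prod_{i,j}|U_{ij}|\ge|F|$, the inequality of arithmetic and geometric means
gives
\[
 \sum_{i,j}|U_{ij}|\ge N\sqrt B/2 .
\]
At most a $2^{-u}$ fraction of the subsets of $[B]$ of size $B/2$ is disjoint
from a given set of size $u$. As $M_{ij}$ has to be disjoint from $U_{ij}$,
at most a $2^{-N\sqrt B/2}$ fraction of all instances has this sample.

Every instance has a sample, so
$B^{N/2}\,2^{wN/8}\,2^{-N\sqrt B/2}\ge1$. This means
$\sqrt B\le\log B+w/4$, that is,
$t^{3\gamma}\le6\gamma\log t+t^{2\gamma}/4$. For large $t$, this is a
contradiction.
\end{proof}

The theorem concerns variables that are handled one at a time. When all sets
$S$ are given together, we have only conditional evidence. Let the edges
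between rows and columns encode an $n\times n$ Boolean matrix. Then one query
multiplies a Boolean vector by this matrix, and $|S|+|J(S)|\le2n$. An
algorithm with total time $O(|E|+\sum_S(|S|+|J(S)|))$ would therefore
multiply Boolean matrices in time $O(n^2)$.

The same reduction suggests that the worst case $p(S)=O((|S|+|J(S)|)^2)$ of
our algorithm has the right exponent. For any $0<\delta<1/2$, query time
$O((|S|+|J(S)|)^{2-\delta})$ after $O(|E|^{3/2-\delta})$ preprocessing would
compute $n$ such products online in time $O(n^{3-\delta})$. This would refute
the online matrix-vector conjecture~\cite{Henzinger15}.

\section{Conclusion}\label{sec:conclusion}

\begin{table}[t]
\caption{Bounds for $\phi$-placement on a CFG $(V,E,r)$, where
$k=|S|+|J(S)|$}
\label{tab:all}
\small
\begin{tabular}{llll}
\toprule
result & graphs & preprocessing & time per variable\\
\midrule
Cytron et al.~\cite{Cytron91} & all & $O(|V|^2)$ & $O(k^2)$\\
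Sreedhar and Gao~\cite{Sreedhar95} & all & $O(|E|)$ & $O(|E|)$\\
Bilardi and Pingali~\cite{Bilardi03} & structured & $O(|E|)$ & $O(k)$\\
\midrule
Theorem~\ref{thm:main} & all & $O(|E|)$ & $O(p(S))$\\
Corollary~\ref{cor:classes} & bounded in-degree & $O(|E|)$ & $O(k)$\\
Corollary~\ref{cor:classes} & excluded minor & $O(|E|)$ & $O(k)$\\
Theorem~\ref{thm:lower} & acyclic & near-linear space &
  $\Omega(k\log|E|/\log\log|E|)$\\
\bottomrule
\end{tabular}
\end{table}

We have answered the question of Bilardi and Pingali on $\phi$-placement for
many variables (see Table~\ref{tab:all}). Their bound for structured programs
cannot be achieved on all graphs by a deterministic data structure of
near-linear size. It can be achieved whenever the projection graphs are
sparse, and one algorithm does so for all such programs. The same algorithm
builds the minimal SSA form of every program in time linear in its size. Our
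results are theoretical: we have not implemented the algorithm, and its
performance in a compiler remains to be evaluated.

\end{document}
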